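# Formal moduli problems and partition Lie algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brantner and Mathew proved that formal moduli problems over any field are equivalent to partition Lie algebras. We give a short proof that covers the derived, spectral and mixed characteristic versions at once. We show directly that the tangent complex commutes with sifted colimits. A formal argument reduces this to one cosimplicial diagram, which is handled by a connectivity estimate for cubes. The Barr–Beck theorem then yields both the partition Lie algebra monad and the equivalence.

## 1. Introduction

### 1.1. The theorem

Throughout, *ring* means either simplicial commutative ring or connective $\mathbb E_\infty$-ring. Fix one of the two meanings, and let $L$ denote the corresponding cotangent complex. All categorical notions are ∞-categorical, and gradings are homological. A map of rings is *surjective* if it is surjective on $\pi_0$. A ring is *Noetherian* if $\pi_0$ is Noetherian and each $\pi_i$ is finitely generated over $\pi_0$.

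Fix a map $\Lambda\to k$ from a ring to a field. Let $\mathcal R$ be the category of $\Lambda$-algebras over $k$. Its products are fibre products over $k$. Let $\mathrm{Art}\subset\mathcal R$ consist of those $A$ for which $\pi_0A$ is local Artinian with residue field $k$ and $\bigoplus_i\pi_iA$ is finitely generated over $\pi_0A$.

A *formal moduli problem* is a functor $X$ from $\mathrm{Art}$ to spaces such that $X(k)\simeq *$ and
$$X(A\times_CB)\simeq X(A)\times_{X(C)}X(B)$$
whenever $A\to C\leftarrow B$ are surjective. These form a category $\mathrm{Moduli}$. The *tangent complex* $TX\in\mathrm{Mod}_k$ is defined by the natural equivalence
$$\mathrm{Map}(V,TX)\simeq X(k\oplus V^\vee),\qquad V\in\mathrm{Perf}_{\le0},\tag{1}$$
where $\mathrm{Perf}_{\le 0}$ denotes the coconnective perfect $k$-modules. The underlying spectrum of $TX$ is the $\Omega$-spectrum $\{X(k\oplus k[n])\}_{n\ge0}$.

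The square-zero functor $V\mapsto k\oplus V$, from connective $k$-modules to $\mathcal R$, has the left adjoint $\cot A=k\otimes_AL_{A/\Lambda}$. Composing with linear duality gives an adjunction
$$G:\mathrm{Mod}_k\rightleftarrows\mathcal R^{op}:D,\qquad GV=k\oplus\tau_{\ge0}(V^\vee),\qquad DA=(\cot A)^\vee .$$

Let $\mathcal V\subset\mathrm{Mod}_k$ consist of the coconnective modules whose homotopy groups are each finite-dimensional. Suppose that $\Lambda$ is Noetherian and $\Lambda\to k$ is surjective. Then the monad $DG$ preserves $\mathcal V$, by (F4) below. Brantner and Mathew define the *partition Lie algebra monad* $\mathrm{Lie}^\pi$ as the unique sifted-colimit-preserving monad on $\mathrm{Mod}_k$ extending the monad
$$DG|_{\mathcal V}:V\mapsto\cot(k\oplus V^\vee)^\vee$$
[BM, §§4.5, 5.1, 5.2, 6.2]. We assume neither the existence nor the uniqueness of this extension.

**Theorem A.** *For any $\Lambda\to k$, the functor $T:\mathrm{Moduli}\to\mathrm{Mod}_k$ preserves sifted colimits and is monadic.*

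**Theorem B** (Brantner–Mathew). *Let $\Lambda$ be Noetherian and $\Lambda\to k$ surjective. Then the monad $DG|_{\mathcal V}$ extends uniquely to a sifted-colimit-preserving monad $\mathrm{Lie}^\pi$ on $\mathrm{Mod}_k$, and $T$ lifts to an equivalence*
$$\mathrm{Moduli}\simeq\mathrm{Alg}_{\mathrm{Lie}^\pi}.$$
*The inverse sends $\mathfrak g$ to the functor $A\mapsto\mathrm{Map}_{\mathrm{Lie}^\pi}(DA,\mathfrak g)$.*

For simplicial commutative rings and $\Lambda=k$, this is the main theorem of [BM]. For $\mathbb E_\infty$-rings it is their spectral version. For $\Lambda$ complete local Noetherian it gives their two mixed characteristic versions.

### 1.2. Previous proofs

In characteristic zero the classification, by differential graded Lie algebras, is due to Lurie [DAGX] and Pridham [P].

The proof in [BM] has three layers.

1. It develops criteria for extending functors from $\mathcal V$ to $\mathrm{Mod}_k$.
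2. It proves Koszul duality for complete local Noetherian algebras, and shows that this duality turns pullbacks of surjections into pushouts. This uses filtered and graded algebras, completeness of adic filtrations and, in mixed characteristic, a further descent argument.
3. It applies Lurie's theorem on deformation theories [SAG, 12.3.3.5], which rests on smooth hypercoverings by pro-representable functors.

The other treatments known to me are the following.

- Brantner, Magidson and Nuiten [BMN] generalise the theorem to partition Lie algebroids, again through adic filtrations and a comonadicity theorem.
- Marlasca Aparicio [MA] allows nilpotent non-Artinian test rings. Completeness is replaced by a tower of categories of rings of bounded nilpotence order, each with a comonadicity theorem and a monad built from ultrasolid modules. The proof again uses Lurie's formalism.
- Le Grignou and Roca i Lucio [LR] reprove the $\mathbb E_\infty$ case over a field without Lurie's theorem. They use point-set operadic calculus, a chain of Quillen adjunctions and a cellular presentation theorem. They do not treat simplicial commutative rings or mixed characteristic.
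- Gaitsgory and Rozenblyum [GR] prove that the tangent complex is monadic in characteristic zero. As noted in [BMN, §1.1], their proof uses that loop objects of Lie algebras are abelian, which fails in characteristic $p$.

### 1.3. What is new

The contribution is a direct proof of Theorem A in every characteristic, from which Theorem B follows quickly. All three layers above are dropped. The monad comes from $\mathrm{Moduli}$ itself, so it never has to be extended. No Koszul duality theorem, completion, hypercovering or point-set model is needed. We use no result of the papers just listed. The inputs are general category theory and the four textbook facts in §2.

There are two steps.

- The tangent complex extends to a sifted-colimit-preserving functor $\partial$ on all product-preserving functors from $\mathrm{Art}$ to spaces. It suffices to show that $\partial$ inverts the maps defining the localisation $\mathrm{Moduli}$. This amounts to commuting $\cot$ with one cobar construction (§4).
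- That commutation follows from a one-page connectivity estimate (§3).

The idea of obtaining Lie structures from monadicity of the tangent complex appears in [GR]. The functor $\partial$ is Goodwillie's linearisation. Controlling totalisations by estimates on all faces of a cube is a technique of Goodwillie [G] and Dundas [D]. It was applied to Koszul duality by Ching and Harper [CH]; see also [C].

We do not reprove the other results of [BM], such as Koszul duality for complete local Noetherian algebras or the computation of free algebras. The classification theorem does not depend on them.

## 2. Standard facts

For an augmented $k$-algebra $R$, write $\bar R$ for the augmentation ideal and put $\cot_kR=k\otimes_RL_{R/k}$. By base change,
$$\cot A\simeq\cot_k(k\otimes_\Lambda A)\qquad(A\in\mathcal R).\tag{2}$$
Let $\mathrm{Sym}$, from connective $k$-modules to augmented $k$-algebras, be the left adjoint of $R\mapsto\bar R$. Unadorned tensor products are over $k$. The following facts hold for both kinds of rings.

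**(F1) Bar filtration** [HA, §4.4.2; SAG, §25.1.2]. Pushouts of rings are relative tensor products. For a map $B\to R$ of augmented $k$-algebras, the skeleta of the bar construction give a natural exhaustive increasing filtration of the module $R\otimes_Bk$. Its quotients are $R\otimes(\bar B[1])^{\otimes j}$ for $j\ge0$.

**(F2) Free resolution** [HA, §4.7.3]. The functor $R\mapsto\bar R$ is monadic, so $R$ is the realisation of its canonical resolution by free algebras. The functor $\cot_k$ preserves colimits, and $\cot_k\mathrm{Sym}\simeq\mathrm{id}$. Hence $\cot_kR$ is naturally the realisation of a simplicial module with $j$-th term $\overline{\mathrm{Sym}}{}^{\circ j}(\bar R)$.

**(F3) Hurewicz theorem** [HA, 7.4.3.1; SAG, 25.3.6.1]. Let $B\to A$ be a map of rings whose fibre $I$ is $m$-connective, with $m\ge0$. Then $L_{A/B}$ is $(m+1)$-connective. The map $I[1]\to L_{A/B}$ induced by the universal derivation gives an isomorphism $\pi_0A\otimes_{\pi_0B}\pi_mI\cong\pi_{m+1}L_{A/B}$, with the ordinary tensor product on the left.

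**(F4) Finiteness** [HA, 7.2.4.31, 7.4.3.18; DAG, §§3.1–3.2]. If $\Lambda\to A$ is a map of Noetherian rings and $\pi_0A$ is a finitely generated $\pi_0\Lambda$-algebra, then $L_{A/\Lambda}$ is almost perfect. We use this only to see that $DG$ preserves $\mathcal V$.

We also need the usual dévissage of Artinian rings (compare [DAGX, §1.1]). For a map $\eta:A\to k\oplus k[n]$ in $\mathrm{Art}$ with $n\ge1$, form the pullback along the zero section,
$$A^\eta=A\times_{k\oplus k[n]}k\in\mathrm{Art}.$$
Call this an *elementary pullback*, and call $A^\eta\to A$ an *elementary extension*.

**Lemma 2.1.** *Every surjection $B\to A$ in $\mathrm{Art}$ is a finite composite of elementary extensions, up to equivalence.*

*Proof.* The fibre $I$ is connective. We induct on the length of $\pi_*I$ over $\pi_0B$. If $I=0$ there is nothing to prove.

Otherwise let $\pi_mI$ be the lowest nonzero homotopy group, and choose a $\pi_0B$-linear surjection $\lambda:\pi_mI\to k$. By (F3), $\lambda$ comes from a map $L_{A/B}\to k[m+1]$, that is, from a map $\eta:A\to k\oplus k[m+1]$ of $B$-algebras over $k$. So $B\to A$ lifts to $B\to A^\eta$.

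On fibres over $A$, this lift induces a map $I\to k[m]$ which is $\pm\lambda$ on $\pi_m$. Thus $\mathrm{fib}(B\to A^\eta)\simeq\mathrm{fib}(I\to k[m])$ is connective and has smaller length. ∎

**Corollary 2.2.** *A functor $X$ with $X(k)\simeq*$ is a formal moduli problem if and only if it preserves elementary pullbacks. The functor $T$ is conservative.*

*Proof.* Elementary pullbacks are pullbacks of surjections, which gives one direction. Conversely, suppose $X$ preserves them. The base change of $A^\eta\to A$ along any $f:B\to A$ is $B^{\eta f}\to B$. By the pasting law, $X$ preserves this base change square. By Lemma 2.1 it then preserves all pullbacks along surjections.

If $X\to Y$ induces an equivalence on $T$, it is an equivalence on each $k\oplus k[n]$. Applying Lemma 2.1 to $A\to k$ shows inductively that it is an equivalence on each $A$. ∎

## 3. A connectivity estimate for cubes

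Fix a finite set $S$. A *cube* is a functor on the poset of subsets of $S$. Operations on cubes are performed pointwise. For a cube $M$ of modules and $U\subseteq S$, put
$$c_UM=\mathrm{cofib}\Big(\operatorname*{colim}_{U'\subsetneq U}M(U')\to M(U)\Big).$$
This is the total cofibre of the face below $U$. In particular $c_\emptyset M=M(\emptyset)$. Each $c_U$ preserves colimits.

**Definition.** A cube $M$ of $k$-modules is *steep* if $c_UM$ is $2|U|$-connective for every $U\subseteq S$.

For a $k$-module $V$, let $V\langle U\rangle$ be the cube that is constant with value $V$ on the sets containing $U$, and zero elsewhere. The functor $V\mapsto V\langle U\rangle$ is left adjoint to evaluation at $U$. We have
$$c_U(V\langle U\rangle)\simeq V,\qquad c_{U'}(V\langle U\rangle)\simeq0\quad(U'\ne U).\tag{3}$$
Indeed, if $U\not\subseteq U'$, the face below $U'$ is zero. If $U\subsetneq U'$, then all edges of that face in a direction from $U'\setminus U$ are equivalences.

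So $V\langle U\rangle$ is steep when $V$ is $2|U|$-connective. We call such a cube a *cell*. Constant connective cubes are cells. In particular, a cube $R$ of augmented $k$-algebras is steep if and only if $\bar R$ is.

**Lemma 3.1.** *List the subsets of $S$ as $U_0=\emptyset,U_1,\dots,U_r$ in order of nondecreasing size. Every cube $M$ of $k$-modules has a filtration*
$$0=M_{-1}\to M_0\to\dots\to M_r=M,\qquad M_i/M_{i-1}\simeq(c_{U_i}M)\langle U_i\rangle .$$

*Proof.* Put $N_0=M$, and let $N_{i+1}$ be the cofibre of the counit $N_i(U_i)\langle U_i\rangle\to N_i$. By induction and (3), $N_i$ vanishes on $U_0,\dots,U_{i-1}$, and $c_{U_j}N_i\simeq c_{U_j}M$ for $j\ge i$. Hence $N_i(U_i)\simeq c_{U_i}N_i\simeq c_{U_i}M$, and $N_{r+1}=0$. Take $M_i=\mathrm{fib}(M\to N_{i+1})$. ∎

**Lemma 3.2.**

(a) *Steep cubes are pointwise connective, and are closed under colimits, extensions and tensor products.*

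(b) *Let $B\to R$ be a map of cubes of augmented $k$-algebras. If $R$ and $\bar B[1]$ are steep, so is $R\otimes_Bk$.*

(c) *If $M$ is steep, so is $\mathrm{Sym}\,M$.*

(d) *If $R$ is a steep cube of augmented $k$-algebras, then $\cot_kR$ is steep.*

*Proof.* (a) Closure under colimits and extensions is immediate from the definition. By Lemma 3.1, every steep cube is an iterated extension of cells, and so is pointwise connective. A tensor product of cells is a cell, because
$$V\langle U\rangle\otimes V'\langle U'\rangle\simeq(V\otimes V')\langle U\cup U'\rangle\quad\text{and}\quad|U\cup U'|\le|U|+|U'|.$$
Since $\otimes$ is exact in each variable, (a) follows.

(b) This follows from (a) and (F1).

(c) First note that $\overline{\mathrm{Sym}}$ preserves $m$-connective modules for every $m\ge0$. This follows by induction on $m$ from (F1) and the formula $\mathrm{Sym}(W[1])\simeq k\otimes_{\mathrm{Sym}\,W}k$.

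Filter $M$ as in Lemma 3.1. We show by induction that $\mathrm{Sym}\,M_i$ is steep. For $i=0$ it is constant and connective.

For $i\ge1$, put $U=U_i$ and $W=(c_UM)[-1]$. Then $W$ is $(2|U|-1)$-connective, and in particular connective. The cube $M_i$ is the cofibre of a map $W\langle U\rangle\to M_{i-1}$. Since $\mathrm{Sym}$ preserves pushouts,
$$\mathrm{Sym}\,M_i\simeq(\mathrm{Sym}\,M_{i-1})\otimes_Bk,\qquad B=\mathrm{Sym}(W\langle U\rangle).$$
As $\overline{\mathrm{Sym}}(0)=0$, we have $\bar B\simeq(\overline{\mathrm{Sym}}\,W)\langle U\rangle$. The module $\overline{\mathrm{Sym}}\,W$ is $(2|U|-1)$-connective, so $\bar B[1]$ is a cell. Now apply (b).

(d) By (c), each $\overline{\mathrm{Sym}}{}^{\circ j}(\bar R)$ is steep. By (F2), $\cot_kR$ is a colimit of these. ∎

The cubes we need are in general steep only after a shift. One suspension in the category of algebras deals with this.

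**Proposition 3.3.** *Let $R$ be a cube of augmented $k$-algebras. If $\bar R[1]$ is steep, so is $(\cot_kR)[1]$.*

*Proof.* Lemma 3.2(b), applied to the augmentation $R\to k$, shows that $k\otimes_Rk$ is steep. By Lemma 3.2(d), so is $\cot_k(k\otimes_Rk)$. Since $\cot_k$ preserves pushouts and $\cot_kk=0$, this cube is $(\cot_kR)[1]$. ∎

## 4. Proof of Theorem A

### 4.1. The cobar construction of an elementary pullback

Fix $\eta:A\to C=k\oplus k[n]$ in $\mathrm{Art}$, with $n\ge1$. For $s\ge-1$, let $K_s$ be the set of monotone maps $[s]\to[1]$, where $[s]=\{0,\dots,s\}$ and $[-1]=\emptyset$. So $K_\bullet$ is the simplicial set $\Delta^1$, augmented over a point. Define a coaugmented cosimplicial object of $\mathrm{Art}$ by
$$A^s=A\times_CC^{K_s}\times_Ck .$$
Here $C^{K_s}$ is a power in $\mathcal R$, and its two maps to $C$ are evaluation at the constant maps $0$ and $1$. Thus
$$A^{-1}=A^\eta,\qquad A^s\simeq A\times C^{\times s}\quad(s\ge0).$$

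**Proposition 4.1.** *The map $|DA^\bullet|\to DA^\eta$ is an equivalence.*

*Proof.* A coaugmented cosimplicial module $M^\bullet$ is a functor on finite linearly ordered sets. It therefore restricts to a cube on the subsets of $[s]$, for each $s\geq 0$. The partial totalisation $\mathrm{Tot}_tM^\bullet=\lim_{\Delta_{\le t}}M^\bullet$ is the limit over the nonempty subsets of $[t]$ [HA, 1.2.4.17]. The total cofibre of a $d$-cube of modules is its total fibre shifted by $d$. Hence
$$c_UM\simeq\mathrm{fib}\big(M^{-1}\to\mathrm{Tot}_tM^\bullet\big)[t+1]\qquad\text{if }|U|=t+1\ge1.\tag{4}$$

Apply this to the underlying $\Lambda$-modules of $A^\bullet$. The pullbacks defining $A^\bullet$ are along surjections, so they are also pullbacks of modules.

- For $t=0$, the fibre of $A^\eta\to A^0=A$ is $k[n-1]$.
- For $t\ge1$, the $t$-skeleton of $\Delta^1$ is all of $\Delta^1$, which is contractible. Since $C^{K_\bullet}=k\oplus k[n]^{K_\bullet}$, we get $\mathrm{Tot}_tC^{K_\bullet}\simeq C$. Therefore $A^\eta\simeq\mathrm{Tot}_tA^\bullet$.

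Let $R$ be the cube of augmented $k$-algebras on the subsets of $[s]$ determined by $k\otimes_\Lambda A^\bullet$. Then $c_\emptyset\bar R$ is connective. For $U\neq\emptyset$ we have $c_U\bar R\simeq c_UR$, so (4) gives
$$c_U\bar R\simeq k\otimes_\Lambda k[n]\quad(|U|=1),\qquad c_U\bar R\simeq0\quad(|U|\ge2).$$
As $n\ge1$, the cube $\bar R[1]$ is steep.

By Proposition 3.3, $c_{[s]}(\cot_kR)$ is $(2s+1)$-connective. By (2) and (4), this says that
$$\mathrm{fib}\big(\cot A^\eta\to\mathrm{Tot}_s\cot A^\bullet\big)\quad\text{is $s$-connective.}$$
Now dualise. Since $\mathrm{Tot}_s$ is a finite limit, the cofibre of
$$\operatorname*{colim}_{\Delta_{\le s}^{op}}DA^\bullet\to DA^\eta$$
is concentrated in degrees $\le-s$. The colimit of these cofibres as $s\to\infty$ is zero. ∎

### 4.2. The localisation argument

For $A\in\mathcal R$, let $h_A$ be the formal moduli problem $\mathrm{Map}_{\mathcal R}(A,-)$. By (1) and the adjunction $G\dashv D$, there is a natural equivalence
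$$Th_A\simeq DA.\tag{5}$$

Let $\mathcal P$ be the category of finite-product-preserving functors from $\mathrm{Art}$ to spaces. By [HTT, §5.5.8], it has the following properties:

- $\mathcal P$ is presentable, and its sifted colimits are computed pointwise;
- the $h_A$ with $A\in\mathrm{Art}$ generate $\mathcal P$ under sifted colimits;
- $h$ sends finite products in $\mathrm{Art}$ to coproducts in $\mathcal P$.

Formal moduli problems preserve finite products. By Corollary 2.2, $\mathrm{Moduli}\subset\mathcal P$ consists of the objects that are local for the maps
$$w_\eta:h_A\sqcup_{h_C}h_k\to h_{A^\eta},$$
where $\eta:A\to C$ is as in §4.1 and the pushout is formed in $\mathcal P$.

A class of maps is *strongly saturated* if it satisfies two-out-of-three and is closed under cobase change and under colimits in the arrow category. By [HTT, 5.5.4.15], $\mathrm{Moduli}$ is presentable and reflective in $\mathcal P$. Moreover, each reflection map $P\to P^+$ lies in every strongly saturated class containing the $w_\eta$.

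**Step 1: extending $T$ to $\mathcal P$.** Let $P\in\mathcal P$. Since $P(k)\simeq*$, the spaces $P(k\oplus k[n])$ are pointed. The squares exhibiting $k[n]$ as $\Omega(k[n+1])$ make them into a prespectrum. Let
$$\partial P=\operatorname*{colim}_n\,\Sigma^{-n}\Sigma^\infty P(k\oplus k[n])$$
be the associated spectrum.

Sifted colimits in $\mathcal P$ are pointwise, and sifted colimits of pointed spaces are computed on underlying spaces. So $\partial$ preserves sifted colimits. For $X\in\mathrm{Moduli}$ the prespectrum is an $\Omega$-spectrum, so $\partial X$ is naturally the underlying spectrum of $TX$.

**Step 2: $\partial$ inverts each $w_\eta$.** The definition of $A^\bullet$ gives a map of augmented simplicial objects of $\mathcal P$,
$$h_A\sqcup_{h_C}\Big(\coprod_{K_\bullet}h_C\Big)\sqcup_{h_C}h_k\longrightarrow h_{A^\bullet}.$$
In degree $-1$ it is $w_\eta$. In degree $s\ge0$ it is the equivalence $h_A\sqcup h_C^{\sqcup s}\simeq h_{A\times C^{\times s}}$. Its source is a colimit diagram, because $\Delta^1$ is contractible.

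So $w_\eta$ is the map $|h_{A^\bullet}|\to h_{A^\eta}$. By Step 1 and (5), $\partial w_\eta$ is the map $|DA^\bullet|\to DA^\eta$. This is an equivalence by Proposition 4.1.

**Step 3: $\partial$ inverts each reflection map.** Let $\mathcal W$ be the class of maps $f$ in $\mathcal P$ such that $\partial(f\sqcup\mathrm{id}_Q)$ is an equivalence for all $Q\in\mathcal P$. We check that $\mathcal W$ is strongly saturated.

- It contains the equivalences and satisfies two-out-of-three.
- It is closed under sifted colimits, since $\partial$ and $-\sqcup Q$ preserve them.
- It is closed under finite coproducts, since $f\sqcup g=(f\sqcup\mathrm{id})\circ(\mathrm{id}\sqcup g)$. Together with the previous point, this gives closure under all colimits.
- It is closed under cobase change. Indeed, the cobase change of $f:P\to P'$ along $P\to P''$ is the pushout of $\mathrm{id}_{P''}\leftarrow\mathrm{id}_P\to f$ in the arrow category.

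Next we check that $w_\eta\in\mathcal W$. By passing to sifted colimits, it suffices to consider $Q=h_B$ with $B\in\mathrm{Art}$. Then $w_\eta\sqcup\mathrm{id}_{h_B}\simeq w_{\eta'}$, where $\eta'$ is the composite $A\times B\to A\to C$. So Step 2 applies.

Hence every reflection map $P\to P^+$ lies in $\mathcal W$. Taking $Q$ initial gives $\partial P\simeq\partial P^+$.

**Step 4: conclusion.** Let $(X_i)$ be a sifted diagram in $\mathrm{Moduli}$, with colimit $P$ in $\mathcal P$. Its colimit in $\mathrm{Moduli}$ is $P^+$. On underlying spectra, the comparison map $\operatorname{colim}TX_i\to T(P^+)$ is the composite
$$\operatorname{colim}\partial X_i\to\partial P\to\partial P^+ .$$
Both maps are equivalences, by Steps 1 and 3. So $T$ preserves sifted colimits.

By (1), $T$ also preserves limits. It therefore has a left adjoint $F$, by the adjoint functor theorem [HTT, 5.5.2.9]. It is conservative by Corollary 2.2. A conservative right adjoint between presentable categories that preserves geometric realisations is monadic, by the Barr–Beck theorem [HA, 4.7.3.5]. This proves Theorem A. ∎

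## 5. Proof of Theorem B

By Theorem A, the monad $TF$ preserves sifted colimits, and $T$ lifts to an equivalence $\mathrm{Moduli}\simeq\mathrm{Alg}_{TF}$. It remains to show that $TF$ extends the monad $DG|_{\mathcal V}$, and that such an extension is unique.

**Existence.** The monad $TF$ acts on $T$, hence on $Th\simeq D$. An action of a monad on the right adjoint $D$ is the same as a map of monads to $DG$ [HA, §4.7.1 and 4.7.3.1]. So we obtain a map of monads
$$\theta:TF\to DG .$$
Its component at $V$ is $T\beta_V$, where $\beta_V:FV\to h_{GV}$ is adjoint to the unit $V\to DGV\simeq Th_{GV}$. We claim that $\theta_V$ is an equivalence for $V\in\mathcal V$.

First let $V\in\mathrm{Perf}_{\le0}$. Under (1), the unit corresponds to the identity of $GV$. So for $X\in\mathrm{Moduli}$, the composite
$$\mathrm{Map}(h_{GV},X)\xrightarrow{\ \beta_V^*\ }\mathrm{Map}(FV,X)\simeq\mathrm{Map}(V,TX)\simeq X(GV)$$
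is evaluation at the identity. It is an equivalence by the Yoneda lemma. Hence $\beta_V$ and $\theta_V$ are equivalences.

A general $V\in\mathcal V$ is the colimit of the perfect modules $V_n=\tau_{\ge-n}V$. The functor $TF$ preserves this colimit, and we check that $DG$ does too. The ring map $GV\to GV_n$ has $(n+1)$-connective fibre. By (F3) and the transitivity sequence, $\cot GV\to\cot GV_n$ has $(n+2)$-connective cofibre. So $DGV_n\to DGV$ is an isomorphism on $\pi_i$ for $i\ge-n$. Thus $\theta_V\simeq\operatorname{colim}\theta_{V_n}$ is an equivalence.

Since $DG$ preserves $\mathcal V$, so does $TF$. The map $\theta$ therefore restricts to an equivalence of monads $TF|_{\mathcal V}\simeq DG|_{\mathcal V}$.

**Uniqueness.** We use the following Kan extension argument, which also appears in [BM, §3.1]. Let $E:\mathrm{Mod}_k\to\mathrm{Mod}_k$ preserve sifted colimits. Write $\mathrm{Perf}_{[-n,0]}$ for the perfect modules concentrated in degrees $[-n,0]$.

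The category $\mathrm{Mod}_{k,\ge-n}$ is freely generated under sifted colimits by the finite sums of copies of $k[-n]$. So the restriction of $E$ to $\mathrm{Mod}_{k,\ge-n}$ is left Kan extended from these sums [HTT, 5.5.8.15]. By transitivity of Kan extensions [HTT, 4.3.2.8], it is also left Kan extended from $\mathrm{Perf}_{[-n,0]}$.

For any module $M$, the category $(\mathrm{Perf}_{\le0})_{/M}$ is the increasing union of the categories $(\mathrm{Perf}_{[-n,0]})_{/M}\simeq(\mathrm{Perf}_{[-n,0]})_{/\tau_{\ge-n}M}$. Hence
$$\operatorname*{colim}_{V\in(\mathrm{Perf}_{\le0})_{/M}}E(V)\simeq\operatorname*{colim}_nE(\tau_{\ge-n}M)\simeq E(M).$$
So $E$ is left Kan extended from $\mathrm{Perf}_{\le0}$, and therefore also from $\mathcal V$.

Consider the sifted-colimit-preserving endofunctors of $\mathrm{Mod}_k$ that preserve $\mathcal V$. We have shown that the monoidal restriction functor from these to $\mathrm{End}(\mathcal V)$ is fully faithful. It is then fully faithful on algebra objects, that is, on monads. So the space of extensions of $DG|_{\mathcal V}$ is contractible, and $\mathrm{Lie}^\pi\simeq TF$.

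**The inverse equivalence.** By the construction of $\theta$, the algebra corresponding to $h_A$ is $DA$, with its canonical $DG$-action restricted along $\theta$. For $A\in\mathrm{Art}$, the Yoneda lemma gives
$$X(A)\simeq\mathrm{Map}(h_A,X)\simeq\mathrm{Map}_{\mathrm{Lie}^\pi}(DA,TX).$$
This proves Theorem B. ∎
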